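\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bu}{\mathbf{u}}

\begin{document}
\title[The number of twists in Weil's converse theorem]
{A lower bound for the number of twists in Weil's converse theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Weil's converse theorem for $\Gamma_0(N)$, in any weight
$k\ge2$, needs twists by at least $N^{1/3-o(1)}$ primitive Dirichlet
characters. In particular, no bounded number of twists suffices in all
levels. The characters may be chosen freely, and their conductors may be
arbitrarily large. The proof represents each twisted functional equation
by a subspace of $\ell^2$ and shows that the subspaces belonging to
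different characters are nearly orthogonal.
\end{abstract}

\maketitle

\section{Introduction and statement of theorem}

How many functional equations does it take to recognize a modular form of
level $N$? Hecke~\cite{H} showed that one is enough for $N\le4$, and that
it is not enough for larger $N$. Weil~\cite{W} characterized the forms of
every level by adding the functional equations of infinitely many twists by
primitive Dirichlet characters. Limiting the number of these twists is an
old problem; see~\cite{BCOZ} for its history. Razar~\cite{R} gave a version
with finitely many twists. Khoai showed that the conductors below $N^2$
suffice, and those below $N$ if $N$ is a prime power (see~\cite[\S1]{S}).
When an Euler product is also assumed, the characters to one suitable prime
modulus are enough~\cite{DPZ}, and in some levels no twists are
needed~\cite{CF,BCOZ}. Our subject is Weil's original setting, in which
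there is no Euler product.

The closest result in the opposite direction is due to Steiner~\cite{S}.
For prime $N\ge29$ and even weight $k\ge16$, he proved that the characters
of conductor at most $\sqrt{(N-24)/3}$ do not suffice. His counterexamples
are modular forms with a multiplier system of infinite order. Such a system
has about $N/6$ free parameters, and his construction spends up to
$\varphi(q)$ of them on each modulus $q$, however few characters modulo $q$
are in use. It therefore gives no information once a single character of
large conductor is allowed. This is a real limitation: for almost all $q$
coprime to $N$, the matrices on which the multiplier would be prescribed
generate a group containing $\Gamma_1(N)$~\cite[Theorem~3.2]{BBB}. As far
as we know, it has remained open whether a bounded number of well-chosen
characters could suffice in every level.

We show that they cannot. Fix an integer $k\ge2$, and let $a=(a_n)$ and
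$b=(b_n)$ be complex sequences of polynomial growth. Put
\[
f(z)=\sum_{n=1}^\infty a_n n^{(k-1)/2}e^{2\pi inz}.
\]
For a primitive character $\chi$ of conductor $q=q_\chi$, let
\[
\Lambda_a(s,\chi)=\left(\frac{q\sqrt N}{2\pi}\right)^{s}
\Gamma\left(s+\frac{k-1}2\right)\sum_{n=1}^\infty\frac{a_n\chi(n)}{n^s},
\]
and define $\Lambda_b(s,\chi)$ in the same way. The trivial character
counts as primitive, with conductor $1$. Given a number $\eta_\chi$ of
modulus $1$, we say that $(a,b)$ \emph{satisfies the functional equation
for $\chi$} if $\Lambda_a(s,\chi)$ and $\Lambda_b(s,\bar\chi)$ continue to
entire functions, bounded in vertical strips, with
\begin{equation}\label{eqn:fe}
\Lambda_a(s,\chi)=\eta_\chi\Lambda_b(1-s,\bar\chi).
\end{equation}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let
$N\ge16$ and $k\ge2$. Let $\X$ be a finite set of primitive characters,
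containing the trivial one, such that
\begin{equation}\label{eqn:hyp}
|\X|\sum_{\chi\in\X}\frac{q_\chi}{\varphi(q_\chi)^2}
\le \frac{c\sqrt N}{\log\log N},
\end{equation}
and let the root numbers $\eta_\chi$ be arbitrary. Then the pairs $(a,b)$
with
\begin{equation}\label{eqn:l2}
\sum_{n=1}^\infty\frac{|a_n|^2+|b_n|^2}{n}<\infty
\end{equation}
which satisfy the functional equation for every $\chi\in\X$ form a vector
space of infinite dimension. For no nonzero pair in this space is
$(\Im z)^{k/2}|f(z)|$ invariant under a subgroup of finite index in
$\mathrm{SL}_2(\mathbb Z)$.
\end{theorem}

Weil's theorem for a nebentypus $\psi$ modulo $N$, with $\psi(-1)=(-1)^k$,
uses conductors $q$ coprime to $N$ and the root numbers
$\eta_\chi=i^k\psi(q)\chi(N)\tau(\chi)^2/q$, where $\tau(\chi)$ is the
Gauss sum. Call a set of such characters \emph{sufficient} if its
functional equations force $f\in M_k(\Gamma_0(N),\psi)$.

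\begin{corollary}\label{cor:count}
Let $N\ge16$ and $k\ge2$. Every sufficient set $\X$ has
\[
|\X|\gg\frac{N^{1/3}}{(\log\log N)^{2/3}}.
\]
If $\X$ contains at most two characters of each conductor, for instance if
all of its characters are real, then
\[
|\X|\gg\frac{N^{1/2}}{\log N\,\log\log N}.
\]
The implied constants are absolute.
\end{corollary}

Khoai's theorem gives a sufficient set of at most $N^4$ characters, so the
least number of twists lies between two fixed powers of $N$. We do not
determine the correct exponent.

The proof is by duality. A solution is a vector in $\ell^2$ orthogonal to a
certain subspace for each $\chi\in\X$. In Section~\ref{sec:dual} we show
that the elements of this subspace are products of $\chi$ or $\bar\chi$
with functions which vary slowly on the scale $q_\chi$. Controlling the
derivative of a function by a weighted norm of its transform, as we do
there, is a device that Kulikov, Nazarov and Sodin~\cite{KNS} used for
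Fourier uniqueness problems. Sections~\ref{sec:sums} and~\ref{sec:orth}
bound the inner products between the subspaces, uniformly in the
conductors. Section~\ref{sec:end} concludes with a Gram matrix argument of
the kind familiar from the large sieve~\cite{M}.

\section{Some notation}

We write $e(x)=e^{2\pi ix}$, and $\omega(n)$ is the number of distinct
primes dividing $n$. Throughout,
\[
\varepsilon=N^{-1/2},\qquad L=\log\log N\ge1 .
\]
Implied constants are absolute unless a subscript says otherwise. We use
the standard estimates
\[
\frac n{\varphi(n)}\ll\log\log(n+2),\qquad
2^{\omega(n)}\ll_\alpha n^\alpha,\qquad
\sum_{n\le x}\Bigl(\frac n{\varphi(n)}\Bigr)^{\alpha}\ll_\alpha x,
\]
valid for every $\alpha>0$.

For functions on $\mathbb R$, the symbols $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$ refer to $L^2(\mathbb R)$, and
$\hat u(\xi)=\int u(x)e(-x\xi)\,dx$. Let $\mathcal E$ be the linear span of
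the functions which vanish for $x\le0$ and equal $x^{k/2}e^{-\lambda x}$
for $x>0$, where $\lambda>0$. Since $k\ge2$, each $u\in\mathcal E$ is
absolutely continuous and has $u'\in L^2(\mathbb R)$. For $A>0$ put
$\rho_A(\xi)=1+\xi^2/A^2$ and
\[
\|u\|_A^2=\int_{\mathbb R}|\hat u(\xi)|^2\rho_A(\xi)\,d\xi
=\|u\|^2+\frac{\|u'\|^2}{(2\pi A)^2}.
\]
Finally, $\mathcal H$ is the Hilbert space
$\ell^2(\mathbb N)\oplus\ell^2(\mathbb N)$.

\section{Functional equations as orthogonality relations}\label{sec:dual}

Fix a primitive character $\chi$ of conductor $q$, and let
$\kappa=2\pi\varepsilon/q$. For $y>0$ define $u_y,v_y\in\mathcal E$ by
\[
u_y(x)=x^{k/2}e^{-\kappa xy}\quad(x>0),\qquad v_y=y^{-k}u_{1/y}.
\]
Let $\U_\chi$ be the space of finite linear combinations of the pairs
$(u_y,v_y)$. It has infinite dimension, because the $u_y$ are linearly
independent. For $\bu=(u,v)\in\U_\chi$ put
\[
|\bu|^2=\frac{\varphi(q)}q\bigl(\|u\|^2+\|v\|^2\bigr)
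\]
and
\[
T_\chi\bu=\Bigl(\bigl(\chi(n)u(n)\bigr)_{n\ge1},\
\bigl(-\eta_\chi\bar\chi(n)v(n)\bigr)_{n\ge1}\Bigr)\in\mathcal H .
\]

\begin{lemma}\label{lem:hecke}
Suppose that \eqref{eqn:l2} holds and that the vector
\[
\bigl((\bar a_n/\sqrt n)_{n\ge1},\ (\bar b_n/\sqrt n)_{n\ge1}\bigr)
\]
is orthogonal to $T_\chi\U_\chi$. Then $(a,b)$ satisfies the functional
equation for $\chi$.
\end{lemma}

\begin{proof}
This is Hecke's argument. Let
\[
\Theta_a(y)=\sum_{n\ge1}a_n\chi(n)n^{(k-1)/2}e^{-\kappa ny},
\]
and define $\Theta_b$ likewise with $b_n\bar\chi(n)$. Orthogonality to
$T_\chi(u_y,v_y)$ says that
\begin{equation}\label{eqn:theta}
\Theta_a(y)=\eta_\chi y^{-k}\Theta_b(1/y).
\end{equation}
Both series decay exponentially as $y\to\infty$, so by \eqref{eqn:theta}
they decay faster than any power of $y$ as $y\to0$. The formula
\[
\Lambda_a(s,\chi)=\kappa^{(k-1)/2}\int_0^\infty
\Theta_a(y)\,y^{s+(k-1)/2}\,\frac{dy}y
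\]
and its analogue for $\Lambda_b(s,\bar\chi)$ therefore define entire
functions, bounded in vertical strips. Inserting \eqref{eqn:theta} and
replacing $y$ by $1/y$ gives \eqref{eqn:fe}.
\end{proof}

Apart from its dimension, the next lemma is all that we need to know about
$\U_\chi$.

\begin{lemma}\label{lem:slow}
If $(u,v)\in\U_\chi$, then $\|u'\|\le\kappa\|v\|$ and
$\|v'\|\le\kappa\|u\|$. Hence, with $A=\varepsilon/q$,
\begin{equation}\label{eqn:slow}
\|u\|_A^2+\|v\|_A^2\le2\bigl(\|u\|^2+\|v\|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $y,w>0$ and $\sigma=\kappa(y+w)$. Then
$\langle u_y,u_w\rangle=k!\,\sigma^{-k-1}$, and so
\[
\langle v_y,v_w\rangle=(yw)^{-k}\,k!\,\Bigl(\frac{\sigma}{yw}\Bigr)^{-k-1}
=yw\,\langle u_y,u_w\rangle .
\]
Put $J=\int_0^\infty x^{k-2}e^{-\sigma x}\,dx=\langle u_y/x,u_w/x\rangle$.
Integration by parts gives
$\sigma\int_0^\infty x^{k-1}e^{-\sigma x}\,dx=(k-1)J$. Therefore
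\begin{align*}
\langle u_y',u_w'\rangle
&=\int_0^\infty\Bigl(\frac{k}{2x}-\kappa y\Bigr)
\Bigl(\frac{k}{2x}-\kappa w\Bigr)x^ke^{-\sigma x}\,dx\\
&=\Bigl(\frac{k^2}4-\frac{k(k-1)}2\Bigr)J+\kappa^2\langle v_y,v_w\rangle .
\end{align*}
Taking linear combinations, we find that every $(u,v)\in\U_\chi$ satisfies
\begin{equation}\label{eqn:identity}
\|u'\|^2+\frac{k(k-2)}4\,\|u/x\|^2=\kappa^2\|v\|^2 .
\end{equation}
This proves the first inequality. The second follows because
$(v_y,u_y)=y^{-k}(u_{1/y},v_{1/y})$, so that $(v,u)$ also lies in
$\U_\chi$. Since $2\pi A=\kappa$, the two together give \eqref{eqn:slow}.
\end{proof}

\section{Two sums attached to a character}\label{sec:sums}

In this section $\theta$ is any Dirichlet character modulo $l$, possibly
imprimitive or principal, and $l^*$ is its conductor. Write
\[
\theta(n)=\sum_{r\in l^{-1}\mathbb Z/\mathbb Z}\hat\theta(r)e(nr),
\]
and regard $\hat\theta$ as a function of period $1$ on $l^{-1}\mathbb Z$.
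Let $\mathcal R\subset l^{-1}\mathbb Z$ be its support. For $A>0$ define
\[
S(A)=\sum_{r\in\mathcal R,\ r\ne0}\frac{|\hat\theta(r)|^2}{\rho_A(r)},
\qquad
M(A)=\sup_{\xi\in\mathbb R}\,\sum_{r\in\mathcal R}\frac1{\rho_A(\xi+r)} .
\]
Neither sum changes when $\theta$ is replaced by $\bar\theta$.

\begin{lemma}\label{lem:poisson}
For $u_1,u_2\in\mathcal E$ and $A_1,A_2>0$ we have
\[
\sum_{n\ge1}\theta(n)u_1(n)\overline{u_2(n)}
=\hat\theta(0)\langle u_1,u_2\rangle
+O\bigl(\Delta^{1/2}\|u_1\|_{A_1}\|u_2\|_{A_2}\bigr),
\]
where $\Delta=S(A_1)M(A_2)+S(A_2)M(A_1)$.
\end{lemma}

\begin{proof}
The function $u_1\overline{u_2}$ is continuous and decays exponentially,
and its Fourier transform decays at least as fast as $|\xi|^{-k-1}$. By
Poisson summation and Plancherel's theorem, the left-hand side equals
\[
\sum_{r\in\mathcal R}\hat\theta(r)\int_{\mathbb R}
\hat u_1(\xi)\overline{\hat u_2(\xi+r)}\,d\xi .
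\]
The term $r=0$ gives the main term. In the others, either $|\xi|\ge|r|/2$
or $|\xi+r|\ge|r|/2$. Put $U_i=|\hat u_i|\rho_{A_i}^{1/2}$, so that
$\|U_i\|=\|u_i\|_{A_i}$. In the first range
$\rho_{A_1}(\xi)\ge\rho_{A_1}(r)/4$, and so that range contributes at most
\[
2\sum_{r\in\mathcal R,\ r\ne0}\int_{\mathbb R}
\frac{|\hat\theta(r)|\,U_2(\xi+r)}{\rho_{A_1}(r)^{1/2}}\cdot
\frac{U_1(\xi)}{\rho_{A_2}(\xi+r)^{1/2}}\,d\xi .
\]
By the Cauchy--Schwarz inequality in $r$ and $\xi$, this is at most
\[
2\,S(A_1)^{1/2}\|U_2\|\cdot M(A_2)^{1/2}\|U_1\|.
\]
The second range is handled in the same way, with the indices exchanged.
\end{proof}

\begin{lemma}\label{lem:SM}
We have
\begin{equation}\label{eqn:crude}
S(A)\ll A,\qquad M(A)\ll Al+1 .
\end{equation}
Moreover, if $D$ divides $l^*$ and $\delta=\varphi(D)/D$, then
\begin{equation}\label{eqn:sieved}
S(A)\ll\delta A+\frac{2^{\omega(D)}}D,\qquad
M(A)\ll\delta Al+2^{\omega(D)} .
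\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the product of the primes which divide $l$ but not $l^*$. Then
$\theta(n)$ is the product of a primitive character modulo $l^*$ and the
factors
\[
1_{p\nmid n}=\Bigl(1-\frac1p\Bigr)-\frac1p\sum_{h=1}^{p-1}e(hn/p),
\qquad p\mid j .
\]
The Fourier coefficients of the primitive character have modulus
$(l^*)^{-1/2}$ at the reduced fractions with denominator $l^*$, and vanish
elsewhere. By the Chinese remainder theorem, $\mathcal R$ consists of the
reduced fractions $r=h/(l^*d)$ with $d\mid j$, and at such a point
\[
|\hat\theta(r)|^2=\frac1{l^*}\cdot\frac{\varphi(j)^2}{j^2\varphi(d)^2}.
\]
Note that
\begin{equation}\label{eqn:euler}
\sum_{d\mid j}\frac{\varphi(j)^2\,d}{j^2\varphi(d)^2}
=\prod_{p\mid j}\Bigl(1-\frac1p+\frac1{p^2}\Bigr)\le1 .
\end{equation}

Let $F(t)$ be the sum of $|\hat\theta(r)|^2$ over $0<|r|\le t$. There are
at most $2tl^*d$ integers $h$ with $0<|h|\le tl^*d$. By
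inclusion--exclusion, an interval of length $Y$ contains
$\delta Y+O(2^{\omega(D)})$ integers coprime to $D$. Using these two counts
in turn, together with \eqref{eqn:euler}, we obtain
\[
F(t)\le2t\qquad\text{and}\qquad
F(t)\le2\delta t+O\bigl(2^{\omega(D)}/l^*\bigr).
\]
Both bounds for $S(A)$ follow by partial summation, since
$\int_0^\infty\rho_A(t)^{-1}dt=\pi A/2$ and $l^*\ge D$.

Every point of $\mathcal R$ can be written as $h/(l^*j)$ with $(h,l^*)=1$,
and $l^*j\le l$. So an interval of length $A$ contains at most
$\delta Al+O(2^{\omega(D)})$ points of $\mathcal R$. Dividing the line into
such intervals gives the bound for $M(A)$ in \eqref{eqn:sieved}. The one in
\eqref{eqn:crude} is the case $D=1$.
\end{proof}

\section{Near-orthogonality of distinct twists}\label{sec:orth}

We first check that each $T_\chi$ is almost an isometry.

\begin{lemma}\label{lem:diag}
For every primitive $\chi$ and every $\bu\in\U_\chi$,
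\[
\|T_\chi\bu\|_{\mathcal H}^2=\bigl(1+O(\varepsilon^{1/2})\bigr)|\bu|^2 .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the principal character modulo $q=q_\chi$, and take
$A_1=A_2=\varepsilon/q$. Then $\hat\theta(0)=\varphi(q)/q$, and
$\Delta\ll\varepsilon/q$ by \eqref{eqn:crude}. Apply
Lemma~\ref{lem:poisson} to each component of $\bu$. The main terms add up
to $|\bu|^2$. By \eqref{eqn:slow}, the error is
\[
\ll\Bigl(\frac\varepsilon q\Bigr)^{1/2}\frac q{\varphi(q)}\,|\bu|^2
\ll\varepsilon^{1/2}|\bu|^2 .\qedhere
\]
\end{proof}

The next estimate is the heart of the proof. Since the conductors are
unrestricted, the factors $q/\varphi(q)$ cannot be bounded in terms of $N$.
This is the reason for having \eqref{eqn:sieved}.

\begin{lemma}\label{lem:off}
Let $\chi_1\ne\chi_2$ be primitive characters with conductors $q_1\le q_2$,
and let $\bu_i\in\U_{\chi_i}$. Then
\[
\bigl|\langle T_{\chi_1}\bu_1,T_{\chi_2}\bu_2\rangle_{\mathcal H}\bigr|^2
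\ll\Bigl(L\varepsilon\frac{q_1}{\varphi(q_1)^2}+L^2\varepsilon^2\Bigr)
|\bu_1|^2|\bu_2|^2 .
\]
\end{lemma}

\begin{proof}
Let $g=\gcd(q_1,q_2)$, $l=q_1q_2/g$ and $A_i=\varepsilon/q_i$. The
character $\theta=\chi_1\bar\chi_2$ modulo $l$ is not principal, so
$\hat\theta(0)=0$. Apply Lemma~\ref{lem:poisson} with $\theta$ to the first
components and with $\bar\theta$ to the second. By the Cauchy--Schwarz
inequality and \eqref{eqn:slow},
\[
\bigl|\langle T_{\chi_1}\bu_1,T_{\chi_2}\bu_2\rangle_{\mathcal H}\bigr|^2
\ll K\Delta\,|\bu_1|^2|\bu_2|^2,
\qquad K=\frac{q_1q_2}{\varphi(q_1)\varphi(q_2)} .
\]
It remains to show that
\begin{equation}\label{eqn:goal}
K\Delta\ll L\varepsilon\frac{q_1}{\varphi(q_1)^2}+L^2\varepsilon^2 .
\end{equation}
Since $A_2\le A_1$, the bounds \eqref{eqn:crude} give
\begin{equation}\label{eqn:Delta}
\Delta\ll A_1+A_1A_2l=\frac\varepsilon{q_1}+\frac{\varepsilon^2}g .
\end{equation}
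There are three cases.

\emph{Case 1: $q_2\le N^{10}$.} Here $q_i/\varphi(q_i)\ll L$ for $i=1,2$.
So \eqref{eqn:Delta} gives
$K\Delta\ll L\varepsilon/\varphi(q_1)+L^2\varepsilon^2$, which implies
\eqref{eqn:goal}.

\emph{Case 2: $q_2>N^{10}$ and $g\ge q_2^{1/4}$.} As $q_1\ge g$, we have
$\Delta\ll\varepsilon q_2^{-1/4}$ by \eqref{eqn:Delta}. Also
$K\ll q_2^{1/8}$. Hence $K\Delta\ll\varepsilon q_2^{-1/8}\le\varepsilon^2$.

\emph{Case 3: $q_2>N^{10}$ and $g<q_2^{1/4}$.} Let $D=l/g$ and
$\delta=\varphi(D)/D$. A prime divides $D$ exactly when it occurs to
different powers in $q_1$ and $q_2$, and then the larger of the two powers
divides the conductor of $\theta$. Thus $D\mid l^*$. Since $D\le q_2^2$,
\[
\frac{2^{\omega(D)}}\delta\ll D^{1/10}\le q_2^{1/5},
\qquad\text{while}\qquad
A_1D=\frac{\varepsilon q_2}{g^2}\ge q_2^{9/20}.
\]
Therefore $2^{\omega(D)}\ll\delta A_1D\le\delta A_1l$, and
\eqref{eqn:sieved} becomes
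\[
S(A_1)\ll\delta A_1,\qquad M(A_1)\ll\delta A_1l .
\]
Using \eqref{eqn:crude} for $S(A_2)$ and $M(A_2)$, we obtain
\[
\Delta\ll\delta\Bigl(\frac\varepsilon{q_1}+\frac{\varepsilon^2}g\Bigr).
\]
Because $l=Dg$, we have
\[
K=\frac l{\varphi(l)}\cdot\frac g{\varphi(g)}
\le\frac1\delta\Bigl(\frac g{\varphi(g)}\Bigr)^2 .
\]
Finally $g/\varphi(g)\le q_1/\varphi(q_1)$ and $g/\varphi(g)^2\ll1$. So
$K\Delta\ll\varepsilon q_1/\varphi(q_1)^2+\varepsilon^2$, which again
implies \eqref{eqn:goal}.
\end{proof}

\section{Existence of non-modular solutions}\label{sec:end}

We now prove Theorem~\ref{thm:main}. Let $\mathcal V\subset\mathcal H$ be
the orthogonal complement of $\sum_{\chi\in\X}T_\chi\U_\chi$. By
Lemma~\ref{lem:hecke}, the first assertion follows if $\mathcal V$ has
infinite dimension. To see that it does, we show that there is still room
for one more character.

Choose a primitive character $\chi_0\notin\X$ of odd prime conductor, set
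$\eta_{\chi_0}=1$, and let $\X'=\X\cup\{\chi_0\}$. Put
\[
m=|\X'|,\qquad W=\sum_{\chi\in\X'}\frac{q_\chi}{\varphi(q_\chi)^2}.
\]
Both factors on the left of \eqref{eqn:hyp} are at least $1$, because $\X$
contains the trivial character. Adjoining $\chi_0$ increases each of them
by at most $1$. Hence
\[
L\varepsilon mW\le4c,\qquad L\varepsilon m\le 4c,\qquad \varepsilon\le c .
\]

Take any $\bu_\chi\in\U_\chi$ for $\chi\in\X'$. By Lemma~\ref{lem:off} and
the Cauchy--Schwarz inequality,
\begin{align*}
\sum_{\chi_1\ne\chi_2}
\bigl|\langle T_{\chi_1}\bu_{\chi_1},T_{\chi_2}\bu_{\chi_2}
\rangle_{\mathcal H}\bigr|
&\ll\bigl(L\varepsilon mW+L^2\varepsilon^2m^2\bigr)^{1/2}
\sum_{\chi\in\X'}|\bu_\chi|^2\\
&\ll(c+c^2)^{1/2}\sum_{\chi\in\X'}|\bu_\chi|^2 .
\end{align*}
Lemma~\ref{lem:diag} takes care of the diagonal terms. If $c$ is small
enough, we conclude that
\begin{equation}\label{eqn:riesz}
\Bigl\|\sum_{\chi\in\X'}T_\chi\bu_\chi\Bigr\|_{\mathcal H}^2
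\ge\frac12\sum_{\chi\in\X'}|\bu_\chi|^2 .
\end{equation}
In particular, for $\bu\in\U_{\chi_0}$, the distance from $T_{\chi_0}\bu$
to $\sum_{\chi\in\X}T_\chi\U_\chi$ is at least $|\bu|/\sqrt2$. This
distance is the length of the orthogonal projection of $T_{\chi_0}\bu$ to
$\mathcal V$. We thus have an injective linear map
$\U_{\chi_0}\to\mathcal V$, and $\mathcal V$ has infinite dimension.

For the second assertion, let $(a,b)\ne(0,0)$ satisfy \eqref{eqn:l2} and
the functional equations. The equation for the trivial character shows that
$a\ne0$, so $f\ne0$. Write $z=x+iy$, and suppose that $y^k|f(z)|^2$ is
invariant under a subgroup $\Gamma$ of finite index in
$\mathrm{SL}_2(\mathbb Z)$. Since $f$ has period $1$, we may assume that
$\Gamma$ contains the stabilizer $\Gamma_\infty$ of $\infty$ in
$\mathrm{SL}_2(\mathbb Z)$. Parseval's identity and Rankin--Selberg
unfolding give
\begin{align*}
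\frac{(k-1)!}{(4\pi)^k}\sum_{n=1}^\infty\frac{|a_n|^2}n
&=\int_0^\infty\!\!\int_0^1y^k|f(z)|^2\,\frac{dx\,dy}y\\
&=\int_{\Gamma\backslash\mathbb H}y^k|f(z)|^2
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma z)\,
\frac{dx\,dy}{y^2},
\end{align*}
where $\mathbb H$ is the upper half-plane. The Eisenstein series
$\sum_\gamma\Im(\gamma z)^s$ converges for $s>1$ and has a pole at $s=1$
with constant positive residue~\cite[Chapter~6]{I}. So the inner sum
diverges for every $z$. This contradicts \eqref{eqn:l2}, and
Theorem~\ref{thm:main} is proved.

To deduce Corollary~\ref{cor:count}, let $\X$ be a finite sufficient set.
It is not empty, so adjoining the trivial character at most doubles its
size. We may therefore assume that it contains that character. Now let
$m=|\X|$, and let $W$ be the sum in \eqref{eqn:hyp}. By
Theorem~\ref{thm:main},
\begin{equation}\label{eqn:mW}
mW>c\sqrt N/L .
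\end{equation}
There are at most $\varphi(q)$ characters of conductor $q$. Applying
H\"older's inequality to those with $q>\sqrt m$, we find
\[
W\le\sum_{q\le\sqrt m}\frac q{\varphi(q)}
+m^{2/3}\Bigl(\sum_{q>\sqrt m}\frac{q^3}{\varphi(q)^5}\Bigr)^{1/3}
\ll\sqrt m .
\]
If each conductor occurs at most twice, then similarly
\[
W\le2\sum_{q\le m}\frac q{\varphi(q)^2}
+m^{1/2}\Bigl(2\sum_{q>m}\frac{q^2}{\varphi(q)^4}\Bigr)^{1/2}
\ll\log 2m .
\]
Inserting these bounds in \eqref{eqn:mW} gives the two parts of the
corollary.

Because the space in Theorem~\ref{thm:main} has infinite dimension, it
contains nonzero pairs whose coefficients vanish up to any prescribed
point. Adding such a pair to the pair attached to a cusp form preserves the
functional equations for $\X$ and destroys modularity. So the lower bounds
persist even if finitely many coefficients are known to be those of a cusp
form.

The restriction $k\ge2$ enters through Lemma~\ref{lem:slow}. For $k=1$ the
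derivatives $u_y'$ are not square integrable, so \eqref{eqn:identity} is
unavailable, and our proof does not cover that weight.

\end{document}
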